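\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\textnormal{L}}
\renewcommand{\H}{\textnormal{H}}
\newcommand{\D}{\textnormal{D}}
\newcommand{\W}{\textnormal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\title{Riemann invariants and global classical solutions for multiple species cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the fully coupled Shigesada--Kawasaki--Teramoto system has global classical solutions on open sets of coefficients, for any number of species, in any dimension and for data of any size. These sets contain all systems of identical species whose self-diffusion is at least their cross-diffusion. They also contain systems with arbitrary linear diffusion rates, systems with arbitrarily strong cross-diffusion, and systems arbitrarily far from detailed balance. We first show that an entropy and a Liouville property imply global regularity, and that this pair of conditions is open in the coefficients. We then obtain the Liouville property from Riemann invariants. The key example is an explicit convex invariant that exists for any number of species.
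\end{abstract}

\section{Introduction}

The model proposed in 1979 by Shigesada, Kawasaki and Teramoto \cite{SKT} (SKT for short) reads, for $I$ populations in a smooth bounded domain $\Omega\subset\R^d$,
\begin{equation}\label{eq:cross}
\partial_t u_i-\Delta\big(p_i(U)u_i\big)=r_i(U)u_i,\qquad p_i(U)=d_i+\sum_{j=1}^I a_{ij}u_j,
\end{equation}
with $U=(u_i)_{1\le i\le I}\ge0$ and $\partial_nU=0$ on $\partial\Omega$. Global weak solutions were built from an entropy, first for two species \cite{CJ} and then for any number under the detailed balance condition or a weak cross-diffusion condition \cite{CDJ}. Lepoutre and Moussa \cite{LM} combined the entropy with duality to treat nonlinear pressures in every dimension. Further conditions on the coefficients are given in \cite{CJW,DH}.

As the introduction of \cite{LM} points out, global \emph{classical} solutions are much harder to obtain. For two species, partial results such as \cite{HNP,LW} were completed very recently by Bai, Guo and Zhou \cite{BGZ}, who treat all coefficients in all dimensions. Their proof uses the characteristic curves of the state plane. These have no general counterpart for $I\ge3$, because a field of hyperplanes need not be integrable. For fully coupled systems with $I\ge3$ and large data, the results known to us require equal diffusion or reaction rates \cite{Le19}, or a coercive diffusion matrix together with further restrictions \cite{Le21}.

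Here we obtain global classical solutions for arbitrary $I$ and $d$, on open sets of coefficients. Throughout, $\ba=((d_i),(a_{ij}))$ belongs to $\mathcal P:=(0,\infty)^{I+I^2}$, and the $r_i$ are smooth functions such that, for some $\rho>0$,
\begin{equation}\label{eq:reac}
-\rho\Big(1+\sum_j x_j\Big)\le r_i(X)\le\rho\qquad\text{for all } X\in\R_+^I.
\end{equation}
This includes Lotka--Volterra competition.

\medskip
\textbf{Notations:} For $\kappa\ge0$ and $X\in\R_+^I$ we set
\[
A_\kappa(X)_i:=x_i\Big(\kappa d_i+\sum_j a_{ij}x_j\Big),\qquad \sigma_\kappa(X):=\kappa+\sum_jx_j,\qquad R(X)_i:=r_i(X)x_i,
\]
so that \eqref{eq:cross} is $\partial_tU-\Delta A_1(U)=R(U)$. We write $z=(t,x)$, $|z|=|t|^{1/2}+|x|$, $Q_r=(-r^2,0]\times B_r$ and
\[
[w]_r:=\Big(\frac1{|Q_r|}\int_{Q_r}|w|^2\Big)^{1/2}.
\]
A matrix, symmetric or not, is called positive definite if its quadratic form is.

\subsection{Classical solutions and entropy structure}

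If $\sigma_\kappa(X)>0$, then
\begin{equation}\label{eq:spec}
\text{all eigenvalues of }\D A_\kappa(X)\text{ have positive real part.}
\end{equation}
Indeed, for $X>0$ the matrix $\Diag(X)^{-1}\D A_\kappa(X)\Diag(X)$ has a positive and strictly dominant diagonal. If some $x_i$ vanish, $\D A_\kappa(X)$ is block triangular, and the additional eigenvalues are the numbers $\kappa d_i+\sum_ja_{ij}x_j>0$.

Fix $q>\max(d,2)$. By \eqref{eq:spec}, Amann's theory \cite{Am} applies. For $0\le U_{\rm in}\in\W^{1,q}(\Omega)$, system \eqref{eq:cross} has a unique maximal solution
\[
0\le U\in\mathscr C^0([0,T^*);\W^{1,q}(\Omega))\cap\mathscr C^\infty((0,T^*)\times\overline\Omega),
\]
and if $T^*<\infty$ its $\W^{1,q}$ norm is unbounded. We call it the classical solution. We shall use the following kind of entropy.

\begin{definition}[Homogeneous entropy]\label{def:ent}
A \emph{homogeneous entropy} is a $\mathscr C^2$ function $(\kappa,X)\mapsto\mathcal H_\kappa(X)$ on $\R_+^{1+I}\setminus\{0\}$ whose Hessian $\D^2\mathcal H_\kappa(X)$ with respect to $X$ is homogeneous of degree $-1$ in $(\kappa,X)$, and such that $\D^2\mathcal H_\kappa$ and $\D^2\mathcal H_\kappa\,\D A_\kappa$ are everywhere positive definite.
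\end{definition}

\begin{lemma}\label{lem:db}
If $\pi_ia_{ij}=\pi_ja_{ji}$ for some positive weights $\pi_i$ (detailed balance), then there is a homogeneous entropy.
\end{lemma}

The proof is in the appendix. It regularizes the Boltzmann entropy near the faces of $\R_+^I$ in a scale-invariant way. The idea of such a regularization comes from the glued entropy of Braukhoff, Raithel and Zamponi \cite{BRZ}.

\subsection{Ancient solutions and cross-diffusion}

If $U$ solves
\begin{equation}\label{eq:anc}
\partial_tU=\Delta A_\kappa(U),
\end{equation}
then $M^{-1}U(\ell^2t/M,\ell x)$ solves the same system with $\kappa/M$ in place of $\kappa$. Zooming on a bounded solution of \eqref{eq:cross} thus leads to \eqref{eq:anc} with $\kappa>0$. Zooming on a large maximum leads to the degenerate system with $\kappa=0$.

\begin{definition}[Ancient solution]
An \emph{ancient solution} is a bounded distributional solution $U:(-\infty,0]\times\R^d\to\R_+^I$ of \eqref{eq:anc} such that $\nabla U\in\L^2(Q_r)$ for all $r$. Its \emph{range} is its essential range, a compact subset of $\R_+^I$.
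\end{definition}

\subsection{Statement of the main theorem}

\begin{theorem}\label{thm:main}
Fix $I,d\ge1$. Let $\mathcal R$ be the set of $\ba\in\mathcal P$ such that:
\begin{itemize}
\item[\textnormal{\textbf{H1}}] there is a homogeneous entropy;
\item[\textnormal{\textbf{H2}}] for every $\kappa\ge0$, all ancient solutions are constant.
\end{itemize}
Then $\mathcal R$ is open in $\mathcal P$. For $\ba\in\mathcal R$, every classical solution of \eqref{eq:cross} is global and satisfies
\begin{equation}\label{eq:smooth}
\|U(t)\|_\infty\le\frac{C}{\min(t,1)^{d/(d+2)}}\Big(1+\sup_{s\le t}\|U(s)\|_1\Big),
\end{equation}
where $C$ depends only on $\ba$, $\Omega$ and $\rho$. Moreover, every $0\le U_{\rm in}\in\L^1(\Omega)$ is the initial datum of a global weak solution which is smooth on $(0,\infty)\times\overline\Omega$.
\end{theorem}

\begin{remark}[About the type of solutions]
A weak solution belongs to $\L^2((0,T)\times\Omega)$ for all $T$ and satisfies
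\[
-\int_\Omega U_{\rm in}\cdot\Psi(0)=\int_0^\infty\!\!\int_\Omega\big(U\cdot\partial_t\Psi+A_1(U)\cdot\Delta\Psi+R(U)\cdot\Psi\big)
\]
for all smooth $\Psi$ which vanish for large $t$ and have $\partial_n\Psi=0$. By \eqref{eq:reac}, the mass in \eqref{eq:smooth} grows at most like $e^{\rho t}$. It stays bounded if $R=0$, or for Lotka--Volterra competition with positive intraspecific coefficients. In these cases the solution is bounded uniformly in time.
\end{remark}

\subsection{Application to multiple species}

\begin{theorem}\label{thm:appl}
For all $I$ and $d$, the set $\mathcal R$ contains the following families.
\begin{itemize}
\item[\textnormal{(a)}] \emph{Uniform cross-diffusion.} The $d_i$ are equal, $a_{ij}=b_j$ for $i\neq j$, and $a_{jj}\ge b_j$ for all $j$. For one index $j$, the last condition may be replaced by $a_{jj}<b_j/2$.
\item[\textnormal{(b)}] \emph{Dominance hierarchy.} The $d_i$ are equal, $a_{ij}=\alpha_j$ for $i<j$, $a_{ij}=\beta_j$ for $i>j$, and $a_{jj}=(\alpha_j+\beta_j)/2$, where $1<\beta_1/\alpha_1<\dots<\beta_I/\alpha_I$.
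\item[\textnormal{(c)}] \emph{Common crowding.} The $d_i$ are arbitrary, and $a_{ij}=b_j$ for all $i,j$.
\item[\textnormal{(d)}] \emph{Two competing guilds.} For some map $g:\{1,\dots,I\}\to\{1,2\}$ one has $d_i=\hat d_{g(i)}$ and $a_{ij}=\hat a_{g(i)g(j)}$, where $\hat a_{21}>2\hat a_{11}$ and $\hat a_{12}>2\hat a_{22}$.
\end{itemize}
Hence classical solutions are global for all coefficients in an open neighbourhood of these families. This neighbourhood does not depend on $\Omega$, on the reaction terms or on the initial data.
\end{theorem}

\begin{remark}[About the hypotheses]
Cross-diffusion need not be small. In \textnormal{(a)} with $b_j=1$, the off-diagonal entries of a row add up to $I-1$, while the diagonal entry only has to be at least $1$. In \textnormal{(d)}, and for the exceptional species of \textnormal{(a)}, self-diffusion may be arbitrarily weak. In \textnormal{(b)}, the ratio $a_{12}a_{23}a_{31}/(a_{21}a_{32}a_{13})=\alpha_2/\beta_2$ may be arbitrarily small, whereas detailed balance forces it to be $1$. For the two-species system underlying \textnormal{(d)}, global existence is due to \cite{BGZ}. What is new there is that it persists when each species is split into many slightly different ones.
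\end{remark}

We do not settle the problem for all coefficients. In particular, when uniform cross-diffusion exceeds self-diffusion for all species, we obtain only a conditional result.

\begin{proposition}\label{prop:cond}
Assume that the $d_i$ are equal, $a_{ij}=b_j$ for $i\ne j$, and $a_{jj}\le b_j$ for all $j$. If $T^*<\infty$, then $U$ is unbounded on $[0,T^*)\times\Omega$.
\end{proposition}

Section~\ref{sec:local} contains the local estimates that follow from \textbf{H1}. In Section~\ref{sec:limit} we pass to the limit in rescaled solutions and prove Theorem~\ref{thm:main}. In Section~\ref{sec:appl} we construct the Riemann invariants and prove Theorem~\ref{thm:appl} and Proposition~\ref{prop:cond}.

\section{Local estimates}\label{sec:local}

In this section and the next, $\ba$ satisfies \textbf{H1}. By homogeneity and compactness of the simplex $\{\sigma_\kappa(X)=1\}$, there are $c,C>0$ and a compact neighbourhood $\mathcal V\subset\mathcal P$ of $\ba$ such that
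\begin{equation}\label{eq:ent}
c|\xi|^2\le\sigma_\kappa\,\langle\xi,\D^2\mathcal H_\kappa\,\xi\rangle\le C|\xi|^2,\qquad
\langle\xi,\D^2\mathcal H_\kappa\,\D A_\kappa\,\xi\rangle\ge c|\xi|^2
\end{equation}
for all coefficients in $\mathcal V$, with the same $\mathcal H$. In particular \textbf{H1} is an open condition. The constants of this section are uniform for coefficients in $\mathcal V$ and $\kappa\in[0,1]$.

\subsection{Rescaled solutions}

\begin{definition}
Let $0\le\delta\le1/2$. A \emph{$\delta$-solution} on $Q_r$ is a function $U:Q_r\to\R_+^I$ with $\sigma_\kappa(U)\le1$ and $\nabla U\in\L^2(Q_r)$, which solves
\begin{equation}\label{eq:delta}
m\,\partial_tU-\dv\big(G\nabla A_\kappa(U)\big)=\sigma_\kappa(U)F
\end{equation}
in distributions. Here $m(x)$ is a scalar, $G(x)$ is a symmetric $d\times d$ matrix and $F(t,x)$ is a vector. They are measurable, and $|m-1|$, $|G-\mathrm{Id}|$ and $|F|$ are at most $\delta$.
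\end{definition}

The zoom $U(r^2t,rx)$ with $r\le1$ preserves this class and multiplies $F$ by $r^2$. Since $m$ does not depend on time, mollification in time gives, for every $\mathscr C^2$ function $h$,
\begin{multline}\label{eq:chain}
m\,\partial_th(U)-\sum_{k,l}\partial_k\big(G_{kl}\,\nabla h(U)\cdot\partial_lA_\kappa(U)\big)\\
+\sum_{k,l}G_{kl}\langle\partial_kU,\D^2h(U)\D A_\kappa(U)\partial_lU\rangle=\sigma_\kappa(U)\nabla h(U)\cdot F.
\end{multline}

The coefficients $m$ and $G$ take care of the boundary. Given $\delta>0$, there is $\ell_0>0$ such that every $x_0\in\overline\Omega$ admits a continuous map $\Phi:B_{\ell_0}\to\overline\Omega$ with these properties:
\begin{itemize}
\item $\Phi(0)=x_0$, and $\Phi(B_r)\supset\overline\Omega\cap B(x_0,r/2)$ for $r\le\ell_0$;
\item composition with $\Phi$ turns the Neumann Laplacian into $m^{-1}\dv(G\nabla\,\cdot\,)$, with $|m-1|,|G-\mathrm{Id}|\le\delta$.
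\end{itemize}
Away from $\partial\Omega$, $\Phi$ is a translation. Near $\partial\Omega$, one flattens the boundary by a chart whose differential at the nearest boundary point is an isometry, and then reflects evenly. We also require $2\rho\ell_0^2\le\delta$.

Now let $U$ be a classical solution, let $\ell\le\ell_0$, and assume that $\sigma_1(U)\le M$ on a time interval $[t_0-\ell^2/M,t_0]\subset(0,T^*)$. By \eqref{eq:reac},
\begin{equation}\label{eq:zoom}
\widetilde U(s,y):=M^{-1}U\big(t_0+\ell^2s/M,\Phi(\ell y)\big)
\end{equation}
is a continuous $\delta$-solution on $Q_1$, with $\kappa=1/M$.

\subsection{Entropy estimate}

\begin{lemma}\label{lem:cacc}
Let $\eta\in(0,1]$, and let $X\in\R_+^I$ satisfy $\eta\le\sigma_\kappa(X)\le1$. Every $\delta$-solution on $Q_1$ satisfies
\[
\int_{Q_{1/2}}|\nabla U|^2\le C_\eta\int_{Q_1}\big(|U-X|^2+|F|^2\big).
\]
\end{lemma}

\begin{proof}
For $\tau>0$ put
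\[
h_\tau(Y)=\mathcal H_{\kappa+\tau}(Y)-\mathcal H_{\kappa+\tau}(X)-\nabla\mathcal H_{\kappa+\tau}(X)\cdot(Y-X).
\]
At the point $X+s(U-X)$, $0\le s\le1$, the function $\sigma_\kappa$ is at least $(1-s)\eta$, and also at least $\eta\,\sigma_\kappa(U)$. Taylor's formula and \eqref{eq:ent} therefore give, uniformly in $\tau$,
\[
0\le h_\tau(U)\le C_\eta|U-X|^2,\qquad \sigma_\kappa(U)|\nabla h_\tau(U)|\le C_\eta|U-X|.
\]
Also $|\D A_\kappa(U)|\le C\sigma_\kappa(U)$. Let $\mathcal D_\tau$ be the quadratic term in \eqref{eq:chain} for $h=h_\tau$. Let $\chi$ be a cut-off equal to $1$ on $Q_{1/2}$ and vanishing near the parabolic boundary of $Q_1$. Testing \eqref{eq:chain} with $\chi^2$ yields
\[
\int\chi^2\mathcal D_\tau\le C_\eta\int_{Q_1}|U-X|\big(|U-X|+\chi|\nabla U|+|F|\big).
\]
We have $|\mathcal D_\tau|\le C|\nabla U|^2$. Where $\sigma_\kappa(U)>0$, the limit of $\mathcal D_\tau$ as $\tau\to0$ is at least $\frac c2|\nabla U|^2$, by \eqref{eq:ent} after diagonalizing $G$. Where $\sigma_\kappa(U)=0$ we have $U=0$, hence $\nabla U=0$ almost everywhere. Dominated convergence and Young's inequality conclude.
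\end{proof}

We shall use the following form of the Aubin--Lions lemma. Assume that $w_k$ is bounded in $\L^2_t\H^1_x$ on a cylinder, that $m_k\partial_tw_k$ is bounded in $\L^2_t\H^{-1}_x$, and that $m_k(x)\to1$ uniformly. Then $w_k$ is relatively compact in $\L^2$ on spatially smaller cylinders. Indeed, $m_kw_k-w_k\to0$ in $\L^2$, each fixed spatial mollification of $m_kw_k$ is compact by Ascoli's theorem, and mollifications approximate $w_k$ uniformly in $k$.

The next lemma follows the usual scheme of partial regularity \cite{GS,BRZ}. It allows the system to degenerate on part of $Q_1$.

\begin{lemma}\label{lem:eps}
For every $\eta\in(0,1]$ there are $\ep=\ep(\eta)>0$ and $C_\eta$ with the following property. If $U$ is an $\ep$-solution on $Q_1$, and $[U-X]_1\le\ep$ for some $X\ge0$ with $\eta\le\sigma_\kappa(X)\le1$, then
\[
|U(z)-U(z')|\le C_\eta|z-z'|^{1/2}\qquad\text{for all }z,z'\in Q_{1/2}.
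\]
\end{lemma}

\begin{proof}
We claim that there are $\theta\in(0,1/4)$ and $\ep_1>0$ such that the following holds. Let $U$ be an $\ep_1$-solution on $Q_1$, let $\eta/2\le\sigma_\kappa(X)\le1$, and assume that $[U-X]_1$ and $\|F\|_\infty$ are at most $E\in(0,\ep_1]$. Then the mean $X'$ of $U$ over $Q_\theta$ satisfies
\begin{equation}\label{eq:decay}
[U-X']_\theta\le\theta^{1/2}E.
\end{equation}
If this fails for a given $\theta$, there are counterexamples $(U_k,X_k,E_k)$ with $\ep_1=1/k$. By Lemma~\ref{lem:cacc} and \eqref{eq:delta}, a subsequence of $w_k=(U_k-X_k)/E_k$ converges to some $w$, weakly in $\L^2_t\H^1_x(Q_{1/2})$ and strongly in $\L^2(Q_{1/4})$. We may also assume that the diffusion matrices at $U_k$ converge boundedly and almost everywhere to a constant matrix $B$. Then
\[
|\partial_tw-B\Delta w|\le1\quad\text{on }Q_{1/2},\qquad [w]_{1/2}\le C.
\]
The matrix $B$ lies in a fixed compact set of matrices satisfying \eqref{eq:spec}. By interior estimates for constant coefficient systems, the oscillation of $w$ on $Q_\theta$ is at most $C_0\theta^{3/4}$, with $C_0$ independent of $\theta$. This is a contradiction if $C_0\theta^{3/4}<\theta^{1/2}$, and the claim follows.

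We have $|X'-X|\le C_\theta E$, and zooming by $\theta$ multiplies $F$ by $\theta^2$. Suppose that $\sigma_\kappa(X)\ge\eta$ and that $E$ is small enough. Then \eqref{eq:decay} can be iterated with $\theta^{j/2}E$ in place of $E$, because all successive means satisfy $\sigma_\kappa\ge\eta/2$. We apply this to each cylinder $z+Q_{1/2}$ with $z\in Q_{1/2}$, starting from $E=C\ep$. Campanato's characterization of H\"older continuity concludes.
\end{proof}

\section{Passing to the limit}\label{sec:limit}

\subsection{Compactness}

\begin{lemma}\label{lem:blow}
Let $U_k$ be $\delta_k$-solutions on $Q_{R_k}$, with coefficients $\ba_k\to\ba$ and parameters $\kappa_k\to\kappa$, where $\delta_k\to0$ and $R_k\to\infty$. Assume that $X_k\to X$, $\sigma_{\kappa_k}(X_k)\ge\eta$, and
\begin{equation}\label{eq:norm}
\lim_{r\to0}[U_k-X_k]_r=0,\qquad [U_k-X_k]_1=\ep(\eta)/2.
\end{equation}
Then a subsequence converges almost everywhere to a nonconstant ancient solution $U$ for $(\ba,\kappa)$. This solution is smooth near the origin, and $U(0)=X$.
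\end{lemma}

\begin{proof}
Lemma~\ref{lem:cacc}, applied on unit cylinders, bounds $\nabla U_k$ in $\L^2(Q_r)$ for every $r$. Hence a subsequence converges to an ancient solution $U$, almost everywhere and in every $\L^2(Q_r)$. By Lemma~\ref{lem:eps} the convergence is uniform on $Q_{1/2}$, and $U_k(0)=X_k$. Thus $U(0)=X$ while $[U-X]_1>0$, so $U$ is not constant.

Near the origin, $U$ is H\"older continuous. By \eqref{eq:spec}, a constant linear change of unknowns makes $\D A_\kappa(U)$ positive definite there. Smoothness follows from \cite{GS} and Schauder theory.
\end{proof}

Nonconstant ancient solutions can always be normalized as in \eqref{eq:norm}. Let $U$ be one with $\sigma_\kappa(U)\le1$, and let $z$ be a Lebesgue point with $\sigma_\kappa(U(z))\ge\eta$. Then
\begin{equation}\label{eq:scale}
[U(z+\cdot)-U(z)]_r=\ep(\eta)/2\qquad\text{for some }r>0.
\end{equation}
Otherwise, by continuity, the left-hand side would stay below $\ep/2$ for all $r$. The symmetric difference of $Q_r$ and $z+Q_r$ has measure $o(|Q_r|)$ as $r\to\infty$, so $[U-U(z)]_r\le\ep$ for large $r$. By Lemma~\ref{lem:eps}, the H\"older seminorm of $U$ on $Q_{r/2}$ would be $O(r^{-1/2})$, and $U$ would be constant.

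\begin{lemma}\label{lem:touch}
Let $U$ be a nonconstant ancient solution with range $K$, and let $X\in K$ satisfy $\sigma_\kappa(X)>0$. There is a nonconstant ancient solution with range contained in $K$, which is smooth near the origin and takes the value $X$ there.
\end{lemma}

\begin{proof}
By scaling we may assume $\sigma_\kappa(U)\le1$. Choose Lebesgue points $z_k$ with $U(z_k)\to X$. Zoom around $z_k$ at the scale given by \eqref{eq:scale} with $\eta=\sigma_\kappa(X)/2$, and apply Lemma~\ref{lem:blow}.
\end{proof}

\begin{proposition}\label{prop:holder}
Let $\kappa_0\in[0,1]$, and assume that all ancient solutions for $\ba$ with $\kappa\ge\kappa_0$ are constant. For every $\eta\in(0,1]$ there are $\delta,C>0$ such that every continuous $\delta$-solution on $Q_1$ with coefficients $\ba$, with $\kappa\ge\kappa_0$ and with $\sigma_\kappa(U(0))\ge\eta$ satisfies
\[
|U(z)-U(0)|\le C|z|^{1/2}\qquad\text{for all } z\in Q_1.
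\]
\end{proposition}

\begin{proof}
Otherwise there are such $\delta_k$-solutions $U_k$, with $\delta_k\to0$, whose best constants $C_k$ tend to infinity. Let $r_k\in(0,1]$ be the largest number such that $[U_k-U_k(0)]_r\le\ep/2$ for all $r\le r_k$. Lemma~\ref{lem:eps} and the boundedness of $U_k$ give $C_k\le Cr_k^{-1/2}$. Hence $r_k\to0$, and $[U_k-U_k(0)]_{r_k}=\ep/2$ for large $k$. Lemma~\ref{lem:blow}, applied to a subsequence of $U_k(r_k^2t,r_kx)$, produces a nonconstant ancient solution with $\kappa\ge\kappa_0$. This contradicts the assumption.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: openness.} Let $\ba\in\mathcal R$. We know that \textbf{H1} holds on $\mathcal V$. Suppose that $\ba_k\to\ba$ and that $U_k$ is a nonconstant ancient solution for $(\ba_k,\kappa_k)$. By scaling, we may assume that the essential supremum of $\sigma_{\kappa_k}(U_k)$ is $1$. Choose a Lebesgue point where this function is at least $1/2$, and zoom around it according to \eqref{eq:scale} with $\eta=1/2$. Along a subsequence, Lemma~\ref{lem:blow} gives a nonconstant ancient solution for $\ba$, contrary to \textbf{H2}.

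\medskip
\emph{Step 2: the bound \eqref{eq:smooth}.} Take $\delta$ from Proposition~\ref{prop:holder} with $\kappa_0=0$ and $\eta=1/2$, and take the corresponding $\ell_0$. Fix $t<T^*$ and put
\[
\psi(s)=\min(s,1),\qquad\gamma=\frac d{d+2},\qquad\mathfrak m=1+\sup_{s\le t}\|U(s)\|_1.
\]
Let $\psi^\gamma\sigma_1(U)$ attain its maximum over $[0,t]\times\overline\Omega$ at $(t_0,x_0)$, so that $t_0>0$. Set
\[
M=2\sigma_1(U(t_0,x_0)),\qquad\ell=\min\Big(\ell_0,\sqrt{M\psi(t_0)/2}\Big).
\]
On $[t_0-\ell^2/M,t_0]$ we have $\psi\ge\psi(t_0)/2$, hence $\sigma_1(U)\le M$. Proposition~\ref{prop:holder} applies to \eqref{eq:zoom}. It shows that $\sigma_1(U(t_0,\cdot))\ge M/4$ on $\Omega\cap B(x_0,c\ell)$, for a fixed $c>0$. Integrating, we get $M\ell^d\le C\mathfrak m$.

If $\ell=\ell_0$, this gives $M\le C\mathfrak m$. Otherwise it gives $M^{1+d/2}\psi(t_0)^{d/2}\le C\mathfrak m$. In both cases $\psi(t_0)^\gamma M\le C\mathfrak m$, which proves \eqref{eq:smooth}.

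\medskip
\emph{Step 3: continuation.} Suppose that $T^*<\infty$. By Step 2, $\sigma_1(U)\le M$ on $[T^*/4,T^*)$ for some $M$. Apply Proposition~\ref{prop:holder} with $\kappa_0=\eta=1/M$ to \eqref{eq:zoom}, with a fixed small $\ell$, at every point of $[T^*/2,T^*)\times\overline\Omega$. It shows that $U$ is uniformly H\"older continuous on this set. The function $V=A_1(U)$ solves
\begin{equation}\label{eq:V}
\partial_tV-\D A_1(U)\Delta V=\D A_1(U)R(U),\qquad\partial_nV=0.
\end{equation}
This is a linear Neumann problem with bounded right-hand side and uniformly continuous coefficients satisfying \eqref{eq:spec}. Maximal $\L^q$ regularity \cite{DHP} bounds $\partial_tV$ and $\nabla^2V$ in $\L^q((3T^*/4,T^*)\times\Omega)$. Hence $V$ stays bounded in $\W^{1,q}(\Omega)$. So does $U$, because $\nabla U=\D A_1(U)^{-1}\nabla V$. This contradicts $T^*<\infty$. Note that, once $U$ is known to be bounded, this step uses \textbf{H2} only for $\kappa>0$.

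\medskip
\emph{Step 4: integrable data.} Approximate $U_{\rm in}$ in $\L^1(\Omega)$ by smooth nonnegative data, and let $U_k$ be the classical solutions. On each compact time interval in $(0,\infty)$, the $\L^\infty$ and H\"older bounds of Steps 2 and 3 are uniform in $k$. Schauder estimates for \eqref{eq:V} then bound all derivatives, so a subsequence converges smoothly for $t>0$. By \eqref{eq:smooth} and the mass bound,
\[
\int_0^\tau\!\!\int_\Omega|U_k|^2\le C\tau^{1-\gamma}\qquad\text{for }\tau\le1.
\]
We can therefore pass to the limit in the weak formulation.\qed

\section{Application to systems with Riemann invariants}\label{sec:appl}

\subsection{Convex and affine invariants: checking \textbf{H2}}

In this subsection we assume \textbf{H1} and fix $\kappa$. A \emph{Riemann invariant} is a smooth function $N$ on an open set of states such that
\[
\nabla N\ne0,\qquad \D A_\kappa^T\,\nabla N=\lambda\nabla N
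\]
for some function $\lambda$. Differentiating this identity gives, for $\xi\perp\nabla N$ and any $\xi'$,
\begin{equation}\label{eq:curv}
\langle\xi',\D^2N\,\D A_\kappa\,\xi\rangle=\lambda\langle\xi',\D^2N\,\xi\rangle-\nabla N\cdot\D^2A_\kappa(\xi,\xi').
\end{equation}
Invariants with convex level sets are the classical source of invariant regions \cite{CCS}. Wiegner \cite{Wi} used a convex scalar subsolution to prove regularity for a class of strongly coupled systems, and \cite{BGZ} uses supporting lines in the state plane. The next two lemmas are in the same spirit. The first shows that a single invariant suffices, whatever the number of species.

\begin{lemma}\label{lem:convex}
Let $U$ be an ancient solution with range $K$. Let $N$ be continuous on $K$, and let $K_0$ be the set where it attains its maximum over $K$. Assume that $N$ is a Riemann invariant in a neighbourhood of $K_0$. Assume also that, on $K_0$, $\sigma_\kappa>0$ and $\D^2N$ is positive definite on $\nabla N^\perp$. Then $U$ is constant.
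\end{lemma}

\begin{proof}
At a point of $K_0$, the hyperplane $\nabla N^\perp$ is stable under $\D A_\kappa$. By \eqref{eq:curv}, the restriction of $\D A_\kappa$ to this hyperplane is self-adjoint for the inner product $\D^2N$. By \eqref{eq:spec} its eigenvalues are positive, and so is $\lambda$. Hence $\langle\xi,\D^2N\,\D A_\kappa\,\xi\rangle>0$ for $0\ne\xi\perp\nabla N$.

Let $\overline N=\max_KN$. By compactness there are $\tau,c>0$ such that, on $K\cap\{N\ge\overline N-\tau\}$, we have $\lambda\ge c$ and
\[
\langle\xi,\D^2N\,\D A_\kappa\,\xi\rangle+\frac2\tau\,\lambda\,(\nabla N\cdot\xi)^2\ge c|\xi|^2\qquad\text{for all }\xi\in\R^I.
\]
Suppose that $U$ is not constant. By Lemma~\ref{lem:touch} we may assume that it is smooth near the origin, with $U(0)\in K_0$. Put $f(s)=(s-\overline N+\tau)_+^3$ and $v=f(N(U))$. For $s\le\overline N$ we have $f''\ge2f'/\tau$, so \eqref{eq:chain} gives
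\begin{equation}\label{eq:sub}
\partial_tv-\dv(\tilde\lambda\nabla v)\le-c\,f'(N(U))\,|\nabla U|^2,
\end{equation}
where $\tilde\lambda=\lambda(U)$ on $\{v>0\}$ and $\tilde\lambda=1$ elsewhere.

Thus $\tau^3-v$ is a nonnegative supersolution of a uniformly parabolic equation. It is continuous at the origin and vanishes there. The weak Harnack inequality \cite{Tr} bounds its integral over any compact subset of $\{t<0\}$ by a multiple of its infimum over a small cylinder $Q_r$. Hence $v\equiv\tau^3$. Then \eqref{eq:sub} gives $\nabla U=0$, and $U$ is constant by \eqref{eq:anc}, a contradiction.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\kappa>0$. Let $L$ be an affine function such that $\nabla L\cdot A_\kappa-\omega L$ is constant, for some smooth function $\omega>0$ on $\R_+^I$. Let $U$ be a nonconstant ancient solution whose range $K$ satisfies $\min_KL=0$. Then there is a nonconstant ancient solution with range in $K\cap\{L=0\}$.
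\end{lemma}

\begin{proof}
By Lemma~\ref{lem:touch} we may assume that $U$ is smooth near the origin and that $v=L(U)\ge0$ vanishes at the origin. We have $\partial_tv=\Delta(\omega(U)v)$. By the strong maximum principle, $v=0$ on some $Q_r$.

Fix $\Lambda>0$. For $t<0$ put $\theta=(1-|x|^2/(\Lambda|t|))_+$ and $\varphi=|t|^{3-k}\theta^3$. Writing $\omega$ for $\omega(U)$, we compute
\[
\partial_t\varphi+\omega\Delta\varphi=|t|^{2-k}\,\theta\Big(k\theta^2-\Big(3+\frac{6d\omega}\Lambda\Big)\theta+\frac{24\omega}\Lambda(1-\theta)\Big).
\]
Since $\omega$ is bounded above and away from zero, this is nonnegative for large $k$. So $t\mapsto\int v\varphi\,\mathrm dx$ is nondecreasing. It is nonnegative and vanishes for $t$ close to $0$, hence it vanishes identically. As $\Lambda$ is arbitrary, $v\equiv0$.
\end{proof}

We shall repeatedly use two reductions.
\begin{itemize}
\item \emph{Faces.} Lemma~\ref{lem:flat} applies to $L=x_i$. So, if $\kappa>0$ and the subsystems with $I-1$ species have only constant ancient solutions, a nonconstant ancient solution has its range in $(0,\infty)^I$.
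\item \emph{Copies.} Suppose that several species have the same $d_i$, the same row and the same column in $(a_{ij})$. Replacing them by their sum gives an ancient solution of a smaller system. If that solution is constant, all pressures are constant. Then either $U=0$, or each $u_i$ is a bounded ancient solution of a heat equation. In both cases $U$ is constant.
\end{itemize}

\subsection{An explicit invariant for uniform cross-diffusion}

Assume that $a_{ij}=b_j$ for $i\ne j$. Taking $b_ju_j$ as new unknowns, we obtain
\begin{equation}\label{eq:unif}
A_\kappa(X)_i=x_i\Big(\kappa d_i+\sum_jx_j+c_ix_i\Big),\qquad c_i=\frac{a_{ii}}{b_i}-1>-1.
\end{equation}
Assume also that $\kappa d_i$ does not depend on $i$. Then
\[
\D A_\kappa(X)=\Big(\kappa d_1+\sum_jx_j\Big)\mathrm{Id}+\Diag(X)P,\qquad P_{ij}:=1+2c_i\delta_{ij}.
\]
Consider the equation
\begin{equation}\label{eq:sec}
\Gamma(\mu,X):=\sum_{j=1}^I\frac{x_j}{\mu-2c_jx_j}=1.
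\end{equation}
For $0\neq X\ge0$ we have $\partial_\mu\Gamma<0$ away from the poles, so each root extends smoothly to nearby states.

\begin{lemma}\label{lem:inv}
Let $X\ge0$, and let $\mu\notin\{0,2c_1x_1,\dots,2c_Ix_I\}$ be a root of \eqref{eq:sec}. Along the corresponding branch of roots,
\begin{equation}\label{eq:N}
N:=|\mu|\prod_{j=1}^I\Big|1-\frac{2c_jx_j}\mu\Big|^{-1/(2c_j)}
\end{equation}
is a Riemann invariant near $X$. Here the $j$-th factor means $e^{x_j/\mu}$ if $c_j=0$. The signature of $\D^2N$ on $\nabla N^\perp$ is that of $P$ with one eigenvalue of the sign of $\mu$ removed.
\end{lemma}

Invariants given by critical values of such products are familiar from the waterbag reductions of the Benney equations, see \cite{GT}.

\begin{proof}
Put $\ell_j=1/(\mu-2c_jx_j)$ and $w_j=\ell_jx_j$, so that $\sum_jw_j=1$. With $\mu$ treated as an independent variable,
\[
\partial_\mu\log N=\frac{1-\Gamma}\mu,\qquad\partial_{x_j}\log N=\ell_j.
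\]
Along the branch of roots we therefore have $\nabla N=N\ell$. Moreover $(Pw)_j=1+2c_jx_j\ell_j=\mu\ell_j$, that is, $P\Diag(X)\ell=\mu\ell$. So $N$ is a Riemann invariant.

Let $S=\sum_jx_j\ell_j^2>0$. Differentiating \eqref{eq:sec} gives $\partial_{x_j}\mu=\mu\ell_j^2/S$. For $\xi\in\R^I$ put $y_j=\ell_j\xi_j$. Since $\langle w,Pw\rangle=\mu S$ and $\langle w,Py\rangle=\mu\sum_j\ell_jy_j$, we get
\begin{align*}
\frac{\langle\xi,\D^2N\,\xi\rangle}N
&=\Big(\sum_jy_j\Big)^2+2\sum_jc_jy_j^2-\frac\mu S\Big(\sum_j\ell_jy_j\Big)^2\\
&=\langle y,Py\rangle-\frac{\langle w,Py\rangle^2}{\langle w,Pw\rangle}=\langle y',Py'\rangle.
\end{align*}
Here $y'$ is the projection of $y$, along $w$, onto the $P$-orthogonal complement of $w$. We have $y'=0$ only if $\xi$ is parallel to $X$, and $\ell\cdot X=1$. Hence $\xi\mapsto y'$ is an isomorphism from $\nabla N^\perp$ onto that complement. Finally, $\langle w,Pw\rangle$ has the sign of $\mu$.
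\end{proof}

\subsection{Proof of Theorem~\ref{thm:appl}}

The families (a), (c) and (d) satisfy detailed balance, and so do their subsystems. Lemma~\ref{lem:db} gives \textbf{H1} for them, and it remains to check \textbf{H2}.

\medskip
\emph{Family \textnormal{(a)} with all $c_j\ge0$.} The species with $c_j=0$ are copies, so we may assume that at most one $c_j$ vanishes. Then $P$ is positive definite. For $0\neq X\ge0$, the function $\Gamma(\cdot,X)$ decreases from $+\infty$ to $0$ on $(\max_j2c_jx_j,\infty)$. The root in this interval defines, by \eqref{eq:N}, a positive smooth function $N$ on $\R_+^I\setminus\{0\}$. It is homogeneous of degree one, so it extends continuously by $N(0)=0$. By Lemma~\ref{lem:inv}, $\D^2N$ is positive definite on $\nabla N^\perp$. Lemma~\ref{lem:convex} thus applies to every nonzero ancient solution. Taking $I=1$ and $b_1=a_{11}$, this covers every system with a single species.

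\medskip
\emph{Family \textnormal{(a)} with $c_1<-1/2$.} Again we may assume that at most one $c_j$ vanishes. We have $P_{11}<0$, and $P$ is positive definite on $\{\xi_1=0\}$. So $P$ has one negative and $I-1$ positive eigenvalues.

Put $e=1/(2|c_1|)<1$. For $x_1>0$, the function $\Gamma(\cdot,X)$ decreases on $(2c_1x_1,0)$ from $+\infty$ to a limit which is at most $e$. Hence \eqref{eq:sec} has exactly one root $\mu$ in this interval. As $\mu<0$, the corresponding $\D^2N$ is positive definite on $\nabla N^\perp$. The factors with $j\ge2$ in \eqref{eq:N} are at most $1$, so
\[
0<N\le|\mu|^{1-e}\,|\mu-2c_1x_1|^e\le2|c_1|x_1.
\]
Thus $N$ extends continuously by $0$ on $\{x_1=0\}$. If $\max_KN>0$, Lemma~\ref{lem:convex} applies. Otherwise $u_1=0$, and we are back to the previous case.

\medskip
\emph{Family \textnormal{(b)}.} Rescale each $u_j$ so that $\beta_j-\alpha_j=2$. Then $\alpha_1>\dots>\alpha_I>\alpha_{I+1}:=0$. Put $s_i=x_1+\dots+x_i$ and $s_0=0$. We have
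\[
A_\kappa(X)_i=(s_i-s_{i-1})\Big(\kappa d_1+\sum_j\alpha_jx_j+s_i+s_{i-1}\Big).
\]
Summing over the first $i$ components gives
\[
\sum_{k\le i}A_\kappa(X)_k=s_i\Big(\kappa d_1+\sum_j(\alpha_j-\alpha_{j+1})s_j+s_i\Big).
\]
So the invertible linear map $X\mapsto(s_i)$, which sends $\R_+^I$ into itself, transforms the system into one of family (a). Both \textbf{H1} and \textbf{H2} pull back under this map.

\medskip
\emph{Family \textnormal{(c)}.} We use \eqref{eq:unif} with all $c_i=0$. If $\kappa=0$, all species are copies of a single one. Let $\kappa>0$. After merging copies we may assume $d_1<\dots<d_I<d_{I+1}:=\infty$. Suppose that there is a nonconstant ancient solution. By induction on $I$, its range $K$ lies in $(0,\infty)^I$.

As for the chromatography equations \cite{Te}, there are invariant hyperplanes. For positive $\nu\notin\{\kappa d_1,\dots,\kappa d_I\}$ put
\[
L_\nu(X)=1-\sum_j\frac{x_j}{\nu-\kappa d_j},\qquad\text{so that}\qquad\nabla L_\nu\cdot A_\kappa(X)=\Big(\nu+\sum_jx_j\Big)L_\nu(X)-\nu.
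\]
For $X>0$, the map $\nu\mapsto L_\nu(X)$ is increasing on each interval $(\kappa d_k,\kappa d_{k+1})$. It has exactly one zero $\nu_k(X)$ there, which is continuous in $X$. These zeros determine $X$, because
\[
L_\nu(X)=\prod_k\frac{\nu-\nu_k(X)}{\nu-\kappa d_k}.
\]
For $\nu=\max_K\nu_1$ we have $\min_KL_\nu=0$. Lemma~\ref{lem:flat} gives a nonconstant ancient solution whose range lies in $K$ and on which $\nu_1$ is constant. Repeating this with $\nu_2,\dots,\nu_I$, we obtain a nonconstant ancient solution whose range is a single point. This is absurd.

\medskip
\emph{Family \textnormal{(d)}.} After merging copies, we have one species or two. In the second case the system has the form \eqref{eq:unif} with $c_1,c_2\in(-1,-1/2)$.

First let $\kappa=0$. Lemma~\ref{lem:inv} applies, and $\det P<0$. Suppose that $c_1x_1<c_2x_2$, and put $e=1/(2|c_1|)<1$. On $(2c_1x_1,2c_2x_2)$ the function $\Gamma(\cdot,X)$ decreases from $+\infty$ to $-\infty$ if $x_2>0$, and from $+\infty$ to $e$ if $x_2=0$. The root $\mu$ in this interval is negative, so $\D^2N$ is positive on $\nabla N^\perp$. The factor with $j=2$ in \eqref{eq:N} is at most $1$, whence
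\[
0<N\le|2c_1x_1|^{1-e}\,|2c_1x_1-2c_2x_2|^{e}.
\]
The same holds with the indices exchanged. Thus $N$ extends continuously by $0$ on the half-line $\{c_1x_1=c_2x_2\}$. If $\max_KN>0$, Lemma~\ref{lem:convex} applies. Otherwise $u_2$ is a fixed multiple of $u_1$, and $u_1$ solves a single species equation, so $U$ is constant.

Now let $\kappa>0$. We may assume that $K\subset(0,\infty)^2$. There $\D A_\kappa$ has positive entries. It therefore has real eigenvalues $\lambda>\lambda'$, and the eigenvector for $\lambda'$ is $\xi=(1,-\phi)$ with $\phi>0$ smooth. Modify $\phi$ outside a neighbourhood of $K$ so that it is smooth and compactly supported in $\R^2$. Let $N(X)$ be the value at $x_1=0$ of the solution of $\mathrm dx_2/\mathrm dx_1=-\phi$ through $X$. Then $\nabla N=\partial_2N\,(\phi,1)$ with $\partial_2N>0$. Hence, near $K$, $N$ is a Riemann invariant for $\lambda$. Since
\[
\D^2A_\kappa(\xi,\xi)=2(\xi_1+\xi_2)\xi+2(c_1\xi_1^2,c_2\xi_2^2),
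\]
formula \eqref{eq:curv} gives
\[
(\lambda-\lambda')\langle\xi,\D^2N\,\xi\rangle=2\,\partial_2N\,\phi\,(c_1+c_2\phi)<0.
\]
Lemma~\ref{lem:convex} applies to $-N$.\qed

\subsection{Proof of Proposition~\ref{prop:cond}}

Lemma~\ref{lem:db} gives \textbf{H1}. By Step 3 of the proof of Theorem~\ref{thm:main}, it suffices to show that ancient solutions with $\kappa>0$ are constant. In \eqref{eq:unif} we have $-1<c_j\le0$. By induction on $I$ and the two reductions, we may assume that $I\ge2$, that at most one $c_j$ vanishes, and that $K\subset(0,\infty)^I$.

The matrix $P$ is negative definite on $\{\sum_j\xi_j=0\}$, and its quadratic form is positive at $(1,1,0,\dots,0)$. So it has one positive and $I-1$ negative eigenvalues. For $X>0$, the function $\Gamma(\cdot,X)$ decreases on $(0,\infty)$ from $\sum_j1/(2|c_j|)\in(1,\infty]$ to $0$. Hence \eqref{eq:sec} has exactly one positive root. By Lemma~\ref{lem:inv}, the corresponding $\D^2N$ is negative definite on $\nabla N^\perp$, and Lemma~\ref{lem:convex} applies to $-N$.\qed

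\section{Conclusion}

With three or more species, Riemann invariants cannot be expected for general coefficients. The Liouville property that they imply is nevertheless stable under perturbation, and so is global regularity for large data. Two questions are left open.
\begin{itemize}
\item The neighbourhoods in Theorem~\ref{thm:appl} come from a compactness argument. We have no estimate of their size, which may depend on $I$ and $d$.
\item For three or more identical species whose cross-diffusion is well above their self-diffusion, the invariant used in Proposition~\ref{prop:cond} is concave and gives no upper bound. That proposition reduces global regularity to an $\L^\infty$ estimate, which we do not have.
\end{itemize}

\section*{Appendix}

\emph{Proof of Lemma~\ref{lem:db}.} Taking $\pi_iu_i$ as new unknowns, we may assume that $(a_{ij})$ is symmetric. For a small $\delta>0$ put
\[
\mathcal H_\kappa(X)=\sum_iy_i\log y_i,\qquad y_i=x_i+\delta\,\sigma_\kappa(X).
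\]
For $\xi\in\R^I$ put $\zeta_i=\xi_i+\delta\sum_j\xi_j$, and define $\zeta'$ from $\xi'$ in the same way. Then $\langle\xi,\D^2\mathcal H_\kappa\,\xi'\rangle=\sum_i\zeta_i\zeta_i'/y_i$. So the Hessian is positive definite and homogeneous of degree $-1$.

It remains to consider $\xi'=\D A_\kappa(X)\xi$, and by homogeneity we may assume $\sigma_\kappa(X)=1$. The numbers $\tilde p_i=\kappa d_i+\sum_ja_{ij}y_j$ are then bounded below by a positive constant independent of $\delta$. We have
\[
\zeta_i'=\tilde p_i\zeta_i+y_i\sum_ja_{ij}\zeta_j+O(\delta|\zeta|).
\]
Therefore
\[
\langle\xi,\D^2\mathcal H_\kappa\,\D A_\kappa\,\xi\rangle=S_1+S_2+O\Big(\delta|\zeta|\sum_i\frac{|\zeta_i|}{y_i}\Big),
\]
where $S_1=\sum_i\tilde p_i\zeta_i^2/y_i$ and $S_2=\sum_{i,j}a_{ij}\zeta_i\zeta_j$. By symmetry of $(a_{ij})$,
\[
S_1+S_2\ge\frac12\sum_{i,j}a_{ij}y_iy_j\Big(\frac{\zeta_i}{y_i}+\frac{\zeta_j}{y_j}\Big)^2\ge2\sum_ia_{ii}\zeta_i^2.
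\]
Since $|S_2|\le C|\zeta|^2$, it follows that
\[
|\zeta|^2+\sum_i\frac{\zeta_i^2}{y_i}\le C(S_1+S_2),
\]
with $C$ independent of $\delta$. As $y_i\ge\delta$, the error term is at most
\[
C\sqrt\delta\,|\zeta|\sum_i\frac{|\zeta_i|}{\sqrt{y_i}}\le C\sqrt\delta\,(S_1+S_2).
\]
For small $\delta$, the matrix $\D^2\mathcal H_\kappa\,\D A_\kappa$ is thus positive definite.\qed

\end{document}
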